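\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\wt}{wt}

\title{All Schubert polynomials as projections of path polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, M\'esz\'aros and St.~Dizier showed that if the Rothe diagram of $w$ is column-convex, then the Schubert polynomial $\Sch_w$ is a projection of the integer point transform of a Minkowski sum of Gelfand-Tsetlin polytopes. They asked for a natural polytope that does the same for an arbitrary permutation.

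We give such a polytope for every permutation, and more generally for every northwest diagram. It is cut out by explicit inequalities indexed by unions of lattice paths, and it equals their Minkowski sum in the column-convex case. Its integer points are the initial exponents of the dual flagged Schur module, and they index a basis of the module. We also show that the Minkowski sum description does not extend: some Schubert polynomials do not arise from any Minkowski sum of faces of Gelfand-Tsetlin polytopes, under any embeddings that respect weights.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Schur polynomial $s_\lambda$ is a weighted count of the integer points of the Gelfand-Tsetlin polytope $\GT(\lambda)$. Since Schur polynomials are the Schubert polynomials of Grassmannian permutations, Liu, M\'esz\'aros and St.~Dizier \cite{LMS} raised the following problem.

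\medskip
\noindent{\bf Question 1.} {\it Can every Schubert polynomial $\Sch_w$ be obtained by projecting the integer point transform of a natural polytope?}
\medskip

Their main theorem treats diagrams $D$ whose columns are intervals. For these, the character $\s_D$ of the flagged Schur module comes from a Minkowski sum $\p_D$ of Gelfand-Tsetlin polytopes. This settles Question 1 when $w$ avoids $3142$ and $4132$, and it suggests a stronger question.

\medskip
\noindent{\bf Question 2.} {\it Does every $\Sch_w$ come from a Minkowski sum of Gelfand-Tsetlin polytopes, or of their faces?}
\medskip

Several related models are known. The twisted cubes of Grossberg and Karshon \cite{GK} carry signs, and the unions of faces of Gelfand-Tsetlin polytopes used in \cite{KM,KST} are not convex. Harada and Yang \cite{HY} obtain explicit polytopes for Bott-Samelson varieties under a hypothesis on the line bundle. Kiritchenko \cite{Kir} obtains Minkowski sums for the one reduced word that underlies the column-convex case. The strongest general result we know is Fujita's \cite{Fuj}. Combined with the work of Magyar \cite{Mag}, his generalized string polytopes give a rational polytope projecting to $\Sch_w$ for each $w$. They depend on a reduced word and are described by recursive piecewise-linear conditions, and their convexity is deduced from the theory of Newton-Okounkov bodies. They are not additive under Minkowski sum even for $GL_3$ (see \cite{Kir}), so they do not extend the construction of $\p_D$.

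In this paper we extend $\p_D$ to all permutations by explicit linear inequalities, and we answer Question 2 in the negative.

\medskip

We regard a diagram $D$ with $n$ rows as a multiset of columns $C\subseteq[n]$, and we write $\rho_c$ for the number of boxes in row $c$. For $S\subseteq [n]$, let $\theta_C(S)$ be the largest size of a matching between $S$ and $C$ in which $j\in S$ may be matched to $c\in C$ only if $j\le c$. Put $\theta_D(S)=\sum_{C\in D}\theta_C(S)$. This is the function that defines the Schubitope of $D$ \cite{MTY,FMS}.

Consider upper triangular $n\times n$ matrices $A=(a_{rc})$. A \textbf{$j$-path} is a sequence of cells from $(j,j)$ to $(1,n)$ with steps $(r,c)\to(r-1,c)$ or $(r,c)\to(r,c+1)$. The \textbf{path polytope} $\Q_D\subset\R^{\binom{n+1}{2}}$ consists of the nonnegative upper triangular matrices with column sums $\rho_1,\dots,\rho_n$ such that
\begin{equation}\label{eq:Q}
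\sum_{(r,c)\,\in\,\bigcup_{j\in S}\gamma_j}a_{rc}\ \le\ \theta_D(S)
\qquad\text{for all $S\subseteq[n]$ and all choices of $j$-paths $\gamma_j$, $j\in S$.}
\end{equation}
The paths may meet, and each cell of their union is counted once. Let $\wt(A)$ be the vector of row sums of $A$.

Our main result concerns northwest diagrams. This class contains all Rothe diagrams, all column-convex diagrams, and the left-justified diagrams that give key polynomials.

\begin{theorem}\label{thm:main}
For every northwest diagram $D$,
\[
\s_D=\sum_{A\in\Q_D\cap\Z^{\binom{n+1}{2}}}x^{\wt(A)} .
\]
In particular, for every $w\in S_n$ the specialization $a_{rc}\mapsto x_r$ sends the integer point transform of $\Q_{D(w)}$ to $\Sch_w$. If $D$ is column-convex, then the unimodular change of coordinates $x_{ij}=\sum_{r\ge i}a_{r,\,n-j+i}$ carries $\Q_D$ to $\p_D$, and it carries this specialization to the one in \cite{LMS}.
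\end{theorem}

We prove more. The integer points of $\Q_D$ are the initial exponents of the dual flagged Schur module under any diagonal term order, they index an explicit basis of the module, and only $\binom{n+1}2$ of the sets $S$ are needed in \eqref{eq:Q}. These statements and their proofs are in Section \ref{sec:paths}.

For Question 2 we allow arbitrary ambient spaces and projections. Let $\varphi\colon\R^d\to\R^n$ be linear with $\varphi(\Z^d)\subseteq\Z^n$. Call a lattice polytope in $\R^d$ \textbf{elementary} if $\varphi$ maps its vertices injectively into a translate of $\{0,1\}^n$. With respect to the weight map, every face of a Gelfand-Tsetlin polytope is a Minkowski sum of elementary polytopes.

\begin{theorem}\label{thm:nogo}
There is a permutation $w$ with the following property. For no $d$ and $\varphi$ is there a Minkowski sum $P\subset\R^d$ of elementary polytopes with $\sum_{z\in P\cap\Z^d}x^{\varphi(z)}=\Sch_w$.
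\end{theorem}

Theorem \ref{thm:nogo} is proved in Section \ref{sec:nogo}. There we also show that $\Q_{D(w)}$ can have nonintegral vertices. We do not know whether a different construction gives, for every $w$, a lattice polytope whose dilates project to the characters of the dilated Rothe diagram.

\section{Path polytopes projecting to Schubert polynomials}\label{sec:paths}

We prove Theorem \ref{thm:main} by two inclusions. A degree estimate shows that all initial exponents lie in $\Q_D$. An induction that follows Magyar's recurrence shows that there are no other integer points.

\subsection{Background}

A filling $T$ of $D$ by positive integers is \textbf{row-flagged} if the entries of row $c$ are at most $c$. Regard $T$ as a basis tensor of $(\mathbb C^n)^{\otimes |D|}$. Let $e_T$ be the result of symmetrizing $T$ within rows and then antisymmetrizing within columns. The \textbf{flagged Schur module} $\mathcal S_D$ is spanned by the $e_T$ with $T$ row-flagged, and $\s_D$ is its character. We write $kD$ for the diagram in which every column of $D$ is repeated $k$ times. Clearly $\Q_{kD}=k\Q_D$.

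\begin{theorem}[\cite{KP}]\label{thm:kp}
Let $D(w)=\{(i,j)\mid w(i)>j,\ w^{-1}(j)>i\}$ be the Rothe diagram of $w$. Then $\s_{D(w)}=\Sch_w$.
\end{theorem}

\begin{definition}
A diagram is \textbf{northwest} if its columns can be ordered so that $(i,j'),(i',j)\in D$ with $i<i'$ and $j<j'$ implies $(i,j)\in D$.

The \textbf{upper sets} of $u\in S_n$ are the sets $\{k\mid u(k)>t\}$ for $0\le t<n$. A diagram is \textbf{$u$-adapted} if each nonempty column has the form $U\cap[p]$ with $U$ an upper set of $u$.
\end{definition}

Thus $D(w)$ is $w$-adapted, and column-convex diagrams are adapted to the identity.

\begin{lemma}\label{lem:adapted}
A diagram is northwest if and only if it is $u$-adapted for some $u$.
\end{lemma}
\begin{proof}
If $D$ is $u$-adapted, order its columns so that their upper sets decrease. Conversely, let $D$ be northwest, and let $\ell(k)$ be the index of the last column meeting row $k$ (or $0$ if there is none). The $j$th column $C$, if nonempty, equals $\{k\le\max C\mid \ell(k)\ge j\}$. So any $u$ with $u(k)<u(k')$ whenever $\ell(k)<\ell(k')$ will do.
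\end{proof}

Let $s_i$ be the transposition of $i$ and $i+1$. It acts on diagrams by exchanging two rows. The \textbf{Demazure operator} is $\pi_if=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$. We use Magyar's character formula in the following recursive form; see also \cite{RS,AABE}.

\begin{theorem}[\cite{Mag}]\label{thm:magyar}
Let $D$ be northwest.
\begin{enumerate}
\item[(a)] If $[k]$ is a column of $D$ and $D^-$ is obtained by deleting it, then $\s_D=x_1\cdots x_k\,\s_{D^-}$.
\item[(b)] If every column of $D$ containing $i$ contains $i+1$, and $s_iD$ is northwest, then $\s_D=\pi_i\s_{s_iD}$.
\end{enumerate}
\end{theorem}

For a nonnegative matrix $A$, let $g_S(A)$ be the maximum of the left side of \eqref{eq:Q} over all choices of paths. A \textbf{chain} is a set of cells containing no two cells $(r,c)$, $(r',c')$ with $r<r'$ and $c<c'$. Every chain in the rectangle $R_j=\{(r,c)\mid r\le j\le c\}$ extends to a $j$-path. Hence $g_S(A)$ is also the largest weight of a union of chains $\gamma_j\subseteq R_j$, $j\in S$.

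\begin{remark}
The $g_S$ are flagged versions of Greene's invariants \cite{Gre}, and they are variants of the tropical minors of \cite{BFZ} that describe Mirkovi\'c-Vilonen polytopes \cite{Kam}. The inequalities $g_S\le\theta_D(S)$ were suggested by Sanchez's theorem that Newton polytopes of Schubert polynomials are Mirkovi\'c-Vilonen polytopes \cite{San}, and by Watanabe's description of the modules $\mathcal S_{D(w)}$ through conditions on weights \cite{Wat}. RSK has been used to model the same characters by Reiner and Shimozono \cite{RS} and, for key polynomials and triangular matrices, by Lascoux \cite{Las}. Initial monomials for convex shapes were studied by Taylor \cite{Tay}.
\end{remark}

\subsection{Initial monomials}

Let $Y=(y_{rc})$ be a generic upper triangular matrix. Let $M_D$ be the span of all products $\prod_{C\in D}\det Y_{I_C,C}$, where the $I_C$ are arbitrary sets of rows with $|I_C|=|C|$. Fix a \textbf{diagonal term order}, that is, a term order with
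\[
y_{rc}\,y_{r'c'}\succ y_{rc'}\,y_{r'c}\qquad\text{whenever } r<r'\le c<c'.
\]
The initial term of a nonzero minor is then its main diagonal. Let $L_D$ be the set of matrices $A$ such that $y^A$ is the initial monomial of an element of $M_D$. All of them have column sums $\rho$. For any nonnegative upper triangular integer matrix $A$ with these column sums, let $T(A)$ be the filling of $D$ whose row $c$ is weakly increasing and contains $a_{rc}$ entries equal to $r$.

\begin{lemma}\label{lem:basis}
For any diagram $D$, the vectors $e_{T(A)}$ with $A\in L_D$ form a basis of $\mathcal S_D$. In particular, $\s_D=\sum_{A\in L_D}x^{\wt(A)}$.
\end{lemma}
\begin{proof}
Place the $c$th column vector of $Y$ in every box of row $c$ of $D$, and antisymmetrize within columns. Up to nonzero scalars, the coordinates of the resulting tensor $v(Y)$ are the products of minors that span $M_D$. Expanding in monomials gives $v(Y)=\sum_A m_Ay^Ae_{T(A)}$ with all $m_A\neq0$, and the $e_{T(A)}$ span $\mathcal S_D$. So $\xi\mapsto\xi(v(Y))$ is an isomorphism $\mathcal S_D^*\to M_D$. If $\xi\ne0$ and $y^A$ is the initial monomial of its image, then $\xi(e_{T(A)})\neq0$. Hence the $e_{T(A)}$ with $A\in L_D$ span $\mathcal S_D$. Their number is $\dim M_D=\dim\mathcal S_D$.
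\end{proof}

\begin{proposition}\label{prop:lower}
For any diagram $D$, we have $L_D\subseteq\Q_D$.
\end{proposition}
\begin{proof}
Let $f\in M_D$ have initial monomial $y^A$, and fix $S$ and paths $\gamma_j$, $j\in S$. Finitely many comparisons in a term order can be realized by a weight vector \cite[Chapter 1]{Stu}. So there are integers $\omega_{rc}$ for which $y^A$ is the unique monomial of $f$ of largest weight, and
\begin{equation}\label{eq:monge}
\omega_{rc}+\omega_{r'c'}>\omega_{rc'}+\omega_{r'c}\qquad\text{whenever }r<r'\le c<c'.
\end{equation}

Fix $j\in S$. Each step of $\gamma_j$ enters one new row or one new column. We can therefore choose integers $p_r$ $(r\le j)$ and $q_c$ $(c\ge j)$ such that $\epsilon_{rc}=\omega_{rc}-p_r-q_c$ vanishes on $\gamma_j$. We claim that $\epsilon_{rc}>0$ on $R_j\setminus\gamma_j$. By \eqref{eq:monge}, the difference $\epsilon_{rc}-\epsilon_{r,c+1}$ is strictly decreasing in $r$. It is zero in the row where $\gamma_j$ passes from column $c$ to column $c+1$. So along any row of $R_j$, read from left to right, $\epsilon$ strictly decreases until it reaches $\gamma_j$ and strictly increases after leaving it. This proves the claim.

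Let $Y^{(j)}$ be the rank one matrix with entries $z^{p_r+q_c}$ on $R_j$ and zeros elsewhere. Set
\[
Y(z,t)=(z^{\omega_{rc}})_{r\le c}+t\sum_{j\in S}Y^{(j)}.
\]
Its $(r,c)$ entry is $z^{\omega_{rc}}(1+k_{rc}t)$ plus lower powers of $z$, where $k_{rc}$ is the number of paths through $(r,c)$. So the top coefficient in $z$ of $f(Y(z,t))$ is a nonzero multiple of $\prod(1+k_{rc}t)^{a_{rc}}$. The degree in $t$ of this product is the left side of \eqref{eq:Q}.

On the other hand, the degree in $t$ of a minor of $Y(z,t)$ with column set $C$ is at most the rank of $\sum_jY^{(j)}$ restricted to the columns in $C$. The rows of this restriction are spanned by the rows of an $S\times C$ matrix whose $(j,c)$ entry vanishes for $c<j$. Its rank is therefore at most $\theta_C(S)$. Hence $\deg_tf(Y(z,t))\le\theta_D(S)$.
\end{proof}

\subsection{The essential inequalities}

The induction will use a subsystem of \eqref{eq:Q}. We write $\rho(U)=\sum_{c\in U}\rho_c$ and abbreviate $U\setminus\{p\}$ to $U\setminus p$.

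\begin{definition}
Let $D$ be $u$-adapted. For an upper set $U$ of $u$ and $p\in U$, let $d_D(U,p)$ be the number of columns of $D$ that contain $U\cap[p]$. Let $\Q_D^u$ be the polytope of nonnegative upper triangular matrices with column sums $\rho$ such that
\begin{equation}\label{eq:ess}
g_{U\setminus p}(A)\le\rho(U)-d_D(U,p)\qquad\text{for all $\tbinom{n+1}{2}$ such pairs }(U,p).
\end{equation}
\end{definition}

If $p$ is the element of $U$ on which $u$ is smallest, then every column containing $p$ contains $U\cap[p]$, so $d_D(U,p)=\rho_p$. Thus \eqref{eq:ess} includes the inequalities
\begin{equation}\label{eq:ess0}
g_U(A)\le\rho(U)
\end{equation}
for all upper sets $U\neq[n]$. For $U=[n]$, inequality \eqref{eq:ess0} is trivial.

\begin{lemma}\label{lem:theta}
We have $\theta_D(U\setminus p)\le\rho(U)-d_D(U,p)$. Consequently $\Q_D\subseteq\Q_D^u$.
\end{lemma}
\begin{proof}
Let $C=U'\cap[p']$ be a column. We must show that $\theta_C(U\setminus p)\le|C\cap U|$, with strict inequality if $U\cap[p]\subseteq C$. If $U'\supseteq U$, then every matched element of $U\setminus p$ is at most $p'$, so it lies in $(C\cap U)\setminus p$. This gives both claims. Otherwise $C\subseteq U$, and the first claim is clear. If also $U\cap[p]\subseteq C$, then these elements of $C$ can only be matched with elements of $U\cap[p-1]$, so one of them is unmatched.
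\end{proof}

In the next two lemmas, $A$ is nonnegative and upper triangular with column sums $\rho$.

\begin{lemma}\label{lem:diag}
If $[k]\subseteq U\subseteq[n]$, then $\rho(U)\le g_{U\setminus k}(A)+a_{kk}\le g_U(A)$.
\end{lemma}
\begin{proof}
Take row $j$ as the chain $\gamma_j$ for $j<k$, and take column $j$ for $j\in U$ with $j>k$. These chains cover the columns indexed by $U$, apart from the cell $(k,k)$. This gives the first inequality. The second holds because $(k,k)\notin R_j$ for $j\neq k$.
\end{proof}

\begin{lemma}\label{lem:shift}
Suppose that $\sum_{r\ge m}a_{ri}\le\sum_{r>m}a_{r,i+1}$ for all $m\le i$. If $i\in S$ and $i+1\notin S$, then $g_S(A)\le g_{s_iS}(A)$.
\end{lemma}
\begin{proof}
Choose optimal paths for $S$. Each $\gamma_j$ with $j\le i$ passes from column $i$ to column $i+1$ in some row $m_j$. The other paths do not meet column $i+1$. Let $m=m_k$ be the largest of the $m_j$. Both $\gamma_k$ and $\gamma_i$ contain $(m,i)$. After exchanging their tails at that cell, we may assume that $m_i=m$.

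Now replace the part of $\gamma_i$ in column $i$ by the cells $(r,i+1)$ with $m<r\le i+1$. The result is an $(i+1)$-path. None of the new cells was covered before, so the union gains $\sum_{r>m}a_{r,i+1}$ and loses at most $\sum_{r\ge m}a_{ri}$.
\end{proof}

\subsection{Demazure operators and Knuth equivalence}

Fix $i\in[n-1]$. A \textbf{block matrix} is a nonnegative integer matrix that is upper triangular except possibly for the entry $a_{i+1,i}$. Define $\widehat g_S$ on block matrices in the same way as $g_S$, as a maximum over unions of chains, but with both $R_i$ and $R_{i+1}$ replaced by
\[
\widehat R=\{(r,c)\mid r\le i+1,\ c\ge i\}.
\]
Note that $\widehat g_S=\widehat g_{s_iS}$.

\begin{lemma}\label{lem:hat}
If $A$ is upper triangular, then $\widehat g_S(A)=\max(g_S(A),g_{s_iS}(A))$.
\end{lemma}
\begin{proof}
The inequality $\ge$ is clear. For the converse we may use chains that avoid $(i+1,i)$. Such a chain in $\widehat R$ cannot meet both column $i$ and row $i+1$, so it lies in $R_i$ or in $R_{i+1}$. This proves the lemma unless $i,i+1\in S$.

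In that case we have two chains in $\widehat R$. If both meet column $i$, transfer all their cells in that column to a chain containing the highest such cell. It remains a chain and lies in $R_i$, while the other chain now lies in $R_{i+1}$. The case in which both meet row $i+1$ is symmetric. In all other cases, one of the chains already lies in $R_i$ and the other in $R_{i+1}$.
\end{proof}

The \textbf{word} of a block matrix is formed by reading its rows from bottom to top, each from left to right, and writing $a_{rc}$ copies of the letter $c$ for the cell $(r,c)$. Two block matrices are \textbf{row equivalent} if they agree outside rows $i$ and $i+1$, and the factors of their words that come from these two rows are Knuth equivalent. Row equivalent matrices have the same column sums.

Let $(\lambda_1,\lambda_2)$ be the shape of the insertion tableau of this factor. By the RSK correspondence \cite[Chapter 4]{Ful}, the equivalence class contains exactly one matrix with $i$th row sum $l$ for each $\lambda_2\le l\le\lambda_1$, and no others.

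Reflection in the antidiagonal preserves chains and permutes our rectangles, with $n-i$ taking the place of $i$. We define \textbf{column equivalence}, for columns $i$ and $i+1$, by means of this reflection.

\begin{lemma}\label{lem:knuth}
Each $\widehat g_S$ is constant on row equivalence classes and on column equivalence classes.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat rows. We follow the proof of Greene's theorem \cite{Gre}, keeping track of the rectangles. The number $\widehat g_S(A)$ is the largest total length of disjoint weakly increasing subwords $\tau_j$, $j\in S$, of the word of $A$, where $\tau_j$ must lie in a prescribed suffix and its letters must satisfy a prescribed lower bound. Each of these suffixes either contains the factor from rows $i+1$ and $i$ or is disjoint from it. We show that the maximum is unchanged by the Knuth moves
\[
xzy\leftrightarrow zxy\quad(x\le y<z),\qquad\qquad yxz\leftrightarrow yzx\quad(x<y\le z)
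\]
inside that factor.

A move from right to left destroys no weakly increasing subword. A move from left to right can only destroy a subword $\tau=\mu xz\nu$ that uses both $x$ and $z$. If $y$ is unused, replace $\tau$ by $\mu xy\nu$ for the first move and by $\mu yz\nu$ for the second. Otherwise $y$ lies in another subword $\tau'=\mu'y\nu'$. Then replace $(\tau,\tau')$ by $(\mu xy\nu',\ \mu'z\nu)$ for the first move and by $(\mu x\nu',\ \mu'yz\nu)$ for the second.

The total length is unchanged. Each new subword keeps its old part to the left of the three letters, and its first letter has not decreased. So the constraints still hold.
\end{proof}

For a finite set $\X$ of block matrices, put $\chi(\X)=\sum_{A\in\X}x^{\wt(A)}$, and let $\X^{\triangle}$ be the set of its upper triangular members.

\begin{lemma}\label{lem:demazure}
If $\X$ is a finite union of row equivalence classes, then $\chi(\X)=\pi_i\,\chi(\X^{\triangle})$.
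\end{lemma}
\begin{proof}
We may assume that $\X$ is a single class, of shape $(\lambda_1,\lambda_2)$. Then $\chi(\X)=M\cdot\pi_i(x_i^{\lambda_1}x_{i+1}^{\lambda_2})$ for a monomial $M$ in the other variables.

The longest weakly increasing subword of the two-row factor has length $\lambda_1$. Let $\lambda_1'\le\lambda_1$ be the length of the longest one that uses only letters greater than $i$. This is also constant on the class, because deleting the smallest letter preserves Knuth equivalence.

Let $A\in\X$ have $i$th row sum $l$. A longest weakly increasing subword begins with all $a_{i+1,i}$ letters $i$ from row $i+1$. After that it either uses no letter $i$ or stays in row $i$. Therefore
\[
\lambda_1=a_{i+1,i}+\max(\lambda_1',l).
\]
If $\lambda_1'=\lambda_1$, then $\X^\triangle=\X$, and $\pi_i$ fixes $\chi(\X)$ because it is symmetric in $x_i$ and $x_{i+1}$. If $\lambda_1'<\lambda_1$, then $\X^\triangle$ consists of the one matrix with $l=\lambda_1$, so $\chi(\X^\triangle)=Mx_i^{\lambda_1}x_{i+1}^{\lambda_2}$.
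\end{proof}

We can now carry out the induction.

\begin{proposition}\label{prop:upper}
If $D$ is $u$-adapted, then $L_D$ is the set of integer points of $\Q_D^u$.
\end{proposition}
\begin{proof}
Write $N(D,u)$ for the set of integer points of $\Q_D^u$. By Proposition \ref{prop:lower} and Lemma \ref{lem:theta}, it contains $L_D$. By Lemma \ref{lem:basis}, it is enough to prove that $|N(D,u)|\le\s_D(1,\dots,1)$. We induct on the number of boxes of $D$ plus the number of non-inversions of $u$. Empty columns may be discarded, and the empty diagram is trivial.

\medskip\noindent\emph{Case 1: $D$ has a column $[k]$.} Let $D^-$ be obtained by deleting it, and let $A\in N(D,u)$. Some upper set $U$ contains $[k]$. For $j\le k$, Lemma \ref{lem:diag} and \eqref{eq:ess} give $a_{jj}\ge d_D(U,j)\ge1$. Subtract $1$ from each of $a_{11},\dots,a_{kk}$.

The only diagonal cell on a $j$-path is $(j,j)$, so each $g_S$ drops by $|S\cap[k]|$. On passing from $D$ to $D^-$, the right side of \eqref{eq:ess} for any pair $(U,p)$ drops by $|(U\setminus p)\cap[k]|$. We have thus defined an injection $N(D,u)\to N(D^-,u)$. The bound follows from the inductive hypothesis and Theorem \ref{thm:magyar}(a).

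\medskip\noindent\emph{Case 2: no column of $D$ is an initial segment.} Then $u$ is not decreasing. Let $i$ be its first ascent, so that
\[
u(1)>\dots>u(i)<u(i+1).
\]
A set $U\cap[p]$ with $p\le i$ is an initial segment, so every column is $U\cap[p]$ with $p\ge i+1$. It follows that every column containing $i$ contains $[i+1]$.

Put $\tD=s_iD$, $\widetilde u=us_i$ and $\widetilde\rho=s_i\rho$. The upper sets of $\widetilde u$ are the sets $s_iU$, and $\tD$ is $\widetilde u$-adapted. By induction $N(\tD,\widetilde u)=L_{\tD}$, and by Theorem \ref{thm:magyar}(b) we have $\s_D=\pi_i\s_{\tD}$.

Let $\X(\beta)$ be the set of block matrices with column sums $\beta$ such that
\begin{equation}\label{eq:X}
\widehat g_{U\setminus p}(A)\le\rho(U)-d_D(U,p)\qquad\text{for all upper sets $U$ of $u$ and all $p\in U$.}
\end{equation}
By Lemma \ref{lem:knuth}, condition \eqref{eq:X} is invariant under both equivalences. A column equivalence class has as many members with column sums $\rho$ as with column sums $\widetilde\rho$. Hence $|\X(\rho)|=|\X(\widetilde\rho)|$. Also $\chi(\X(\widetilde\rho))=\pi_i\chi(\X(\widetilde\rho)^\triangle)$ by Lemma \ref{lem:demazure}. We will show that
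\[
N(D,u)\subseteq\X(\rho)\qquad\text{and}\qquad \X(\widetilde\rho)^\triangle=N(\tD,\widetilde u).
\]
These give $|N(D,u)|\le(\pi_i\s_{\tD})(1,\dots,1)=\s_D(1,\dots,1)$, as required.

\medskip\noindent\emph{Proof that $N(D,u)\subseteq\X(\rho)$.} Let $A\in N(D,u)$. The upper set $V=\{k\mid u(k)\ge u(i)\}$ contains $[i+1]$, and $d_D(V,i+1)=\rho_i$. Fix $m\le i$. Take column $j$ as the chain $\gamma_j$ for $j\in V\setminus\{i,i+1\}$. Let $\gamma_i$ consist of the cells $(r,i)$ with $r\ge m$ and the cells $(r,i+1)$ with $r\le m$. Then \eqref{eq:ess} for $(V,i+1)$ gives
\[
\sum_{r\ge m}a_{ri}+\sum_{r\le m}a_{r,i+1}\le\rho_{i+1}.
\]
So $A$ satisfies the hypothesis of Lemma \ref{lem:shift}.

Let $S=U\setminus p$. By Lemma \ref{lem:hat}, we need to bound $g_{s_iS}(A)$ by $\rho(U)-d_D(U,p)$. There is nothing to prove if $s_iS=S$. If $i+1\in S$ and $i\notin S$, then $g_{s_iS}(A)\le g_S(A)$ by Lemma \ref{lem:shift}. If $i\in S$ and $i+1\notin S$, then $p=i+1$, because an upper set containing $i$ contains $i+1$. In this case $s_iS=U\setminus i$, and we use \eqref{eq:ess} for $(U,i)$ together with $d_D(U,i)\ge d_D(U,i+1)$.

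\medskip\noindent\emph{Proof that $N(\tD,\widetilde u)\subseteq\X(\widetilde\rho)^\triangle$.} Let $C$ be a column of $D$. The set $s_iC$ either equals $C$ or is obtained by lowering $i+1$ to $i$, so $\theta_{s_iC}\le\theta_C$. Moreover $\theta_C(S)=\theta_C(s_iS)$. Indeed, given a matching, exchange the labels $i$ and $i+1$ on the side of $S$. If $i$ was matched to $i$, then $i+1\in C$, and we exchange them on the side of $C$ as well.

Now let $A\in N(\tD,\widetilde u)=L_{\tD}\subseteq\Q_{\tD}$. By Lemma \ref{lem:hat},
\[
\widehat g_S(A)\le\max(\theta_{\tD}(S),\theta_{\tD}(s_iS))\le\theta_D(S).
\]
Lemma \ref{lem:theta} then gives \eqref{eq:X}.

\medskip\noindent\emph{Proof that $\X(\widetilde\rho)^\triangle\subseteq N(\tD,\widetilde u)$.} Let $A\in\X(\widetilde\rho)^\triangle$. We check \eqref{eq:ess} for $\tD$ and the pair $(s_iU,s_i(p))$. By \eqref{eq:X},
\[
g_{s_i(U\setminus p)}(A)\le\widetilde\rho(s_iU)-d_D(U,p),
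\]
so we are done whenever $d_{\tD}(s_iU,s_i(p))=d_D(U,p)$. The left side counts the columns of $D$ containing $U\cap s_i[s_i(p)]$. Equality is clear if $p\notin\{i,i+1\}$, and also if $p=i+1$ and $i\notin U$. It holds for $p=i$ because columns containing $i$ contain $i+1$.

The remaining case is $p=i+1$ and $i\in U$. Then $[i+1]\subseteq U=s_iU$, and we must show that $g_{U\setminus i}(A)\le\rho(U)-e$, where $e$ is the number of columns of $\tD$ containing $[i]$. Let $W=\{k\mid u(k)>u(i)\}$. The pair $(W,i+1)$ has already been treated, and $[i]\subseteq s_iW$. So
\[
g_{s_iW\setminus i}(A)\le\widetilde\rho(s_iW)-e,
\]
and Lemma \ref{lem:diag} gives $a_{ii}\ge e$. As in \eqref{eq:ess0}, condition \eqref{eq:X} implies $g_U(A)\le\rho(U)$. Using Lemma \ref{lem:diag} once more, we get $g_{U\setminus i}(A)\le g_U(A)-a_{ii}\le\rho(U)-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
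Choose $u$ as in Lemma \ref{lem:adapted}. Since $L_D\subseteq\Q_D\subseteq\Q_D^u$, Proposition \ref{prop:upper} shows that $L_D$ is the set of integer points of $\Q_D$. The formula for $\s_D$ follows from Lemma \ref{lem:basis}, and the statement about $\Sch_w$ follows from Theorem \ref{thm:kp}.

Now let $D$ be column-convex. In the coordinates $x_{ij}$, $1\le i\le j\le n$, the sum $\sum_jx_{ij}$ is the total of rows $i,\dots,n$ of $A$. So $\wt(A)_i=\sum_jx_{ij}-\sum_jx_{i+1,j}$, which is the specialization used in \cite{LMS}.

By \cite{LMS}, $\p_D$ is the Minkowski sum of one copy of $\GT(1^m0^{k-m})$ for each column $C=\{k-m+1,\dots,k\}$, with the entry $(i,j)$ of a pattern placed in the coordinate $x_{i,j+n-k}$. The vertices of this summand are indexed by the $m$-subsets $I\subseteq[k]$. The entry $(i,j)$ of the vertex for $I$ is $1$ if $I$ has at least $j-i+1$ elements that are at least $i$, and is $0$ otherwise. In the coordinates $a_{rc}$, this vertex is the exponent of the main diagonal of $\det Y_{I,C}$. Sums of such vertices lie in $L_D$, so $\p_D\subseteq\Q_D$.

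Finally, $k\p_D$ and $k\Q_D$ both have $\s_{kD}(1,\dots,1)$ integer points for every $k\ge1$, the former by \cite[Theorem 1.1]{LMS}. The two rational polytopes therefore have the same rational points, and so they are equal.
\end{proof}

\begin{example}
The permutation $w=14253$ is not column-convex, since its Rothe diagram has columns $\{2\}$ and $\{2,4\}$. The column sums are $a_{12}+a_{22}=2$ and $a_{14}+a_{24}+a_{34}+a_{44}=1$. For $S=\{2\}$ we have $\theta_D(S)=2$, and \eqref{eq:Q} becomes $a_{14}=0$ and $a_{22}+a_{24}\le2$. The eight nonnegative integer solutions give
\[
\Sch_{14253}=(x_1^2+x_1x_2)\,x_2+(x_1^2+x_1x_2+x_2^2)(x_3+x_4).
\]
\end{example}

\begin{remark}
For an arbitrary diagram, Lemma \ref{lem:basis} and Proposition \ref{prop:lower} show that the sum in Theorem \ref{thm:main} is a coefficientwise upper bound for $\s_D$. Equality can fail outside the northwest class. For the columns $\{2\}$ and $\{1,3\}$, the polytope has five integer points and the module has dimension four.
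\end{remark}

\subsection{Consequences of the path description}

\begin{corollary}\label{cor:more}
Let $D$ be $u$-adapted.
\begin{enumerate}
\item[(a)] The vectors $e_{T(A)}$, with $A$ an integer point of $\Q_D$, form a basis of $\mathcal S_D$.
\item[(b)] For every diagonal term order, the initial algebra of $\bigoplus_{k\ge0}M_{kD}$ is the Ehrhart ring of $\Q_D$. In particular, it is finitely generated and normal.
\item[(c)] We have $\Q_D=\Q_D^u$, and membership in $\Q_D$ can be tested in polynomial time.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is Lemma \ref{lem:basis}. Proposition \ref{prop:upper}, applied to $kD$, shows that $L_{kD}$ is the set of integer points of both $k\Q_D$ and $k\Q_D^u$. This gives (b) and the equality in (c). Each $g_S(A)$ is the value of a maximum weight flow from the cells $(j,j)$, $j\in S$, to $(1,n)$. To see this, replace each cell by two parallel arcs, one of capacity $1$ and weight $a_{rc}$, and one of unbounded capacity and weight $0$. So \eqref{eq:ess} can be checked with $\binom{n+1}2$ flow computations.
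\end{proof}

\section{Schubert polynomials that do not come from Minkowski sums}\label{sec:nogo}

In this section we prove Theorem \ref{thm:nogo}. The obstruction is already visible in the variables $x_1,x_2,x_3$.

\subsection{Background on elementary polytopes}

For a lattice polytope $P\subset\R^d$, write $\chi_P=\sum_{z\in P\cap\Z^d}x^{\varphi(z)}$, and call $\varphi(z)$ the \textbf{weight} of $z$. Suppose that $P'$ is the face of $P$ maximizing a linear function of the weight. Then $\chi_{P'}$ is the sum of the terms of $\chi_P$ that maximize this function. If $P$ is a Minkowski sum, then $P'$ is the sum of the corresponding faces of the summands. Faces of elementary polytopes are elementary.

The polytope $\GT(\lambda)$ is a Minkowski sum of copies of the polytopes $\GT(1^k0^{n-k})$; see \cite{LMS}. The vertices of each of these have distinct weights in $\{0,1\}^n$. So Theorem \ref{thm:nogo} covers every Minkowski sum of faces of Gelfand-Tsetlin polytopes of any sizes, placed in $\R^d$ by integral affine maps that preserve weights up to translation and relabeling of variables. It also covers every sum $\sum_{C\in D(w)}P_C$ of lattice polytopes with $\chi_{P_C}=\s_C$, since the character of one column is a sum of distinct squarefree monomials.

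We need the following standard count \cite[Chapter 9]{BR}. For integer vectors $z_1,\dots,z_K$,
\begin{equation}\label{eq:zonotope}
\Big|\Z^d\cap\sum_{t=1}^K[0,z_t]\Big|=\sum_J\Big|\Z^d\cap\sum_{t\in J}[0,1)\,z_t\Big|,
\end{equation}
where $J$ runs over the subsets of $[K]$ for which $(z_t)_{t\in J}$ is linearly independent.

\subsection{A family of permutations}

For $m\ge2$ and $N\ge1$, put $n=3+m(N+1)$ and $K=mN$. For $a\in[m]$, put $q_a=4+(a-1)(N+1)$. Define $w=w_{m,N}\in S_n$ by $w(1)=1$, $w(2)=2$, $w(3)=n$, and
\[
w(q_a)=q_a+N-1,\qquad w(q_a+t)=q_a+t-2\quad(1\le t\le N).
\]
For instance, $w_{3,1}=129436587$. The Rothe diagram of $w_{m,N}$ has $N$ columns equal to $\{3,q_a\}$ for each $a$, and $m$ columns equal to $\{3\}$. Below, $h_N$ is the complete homogeneous symmetric polynomial of degree $N$.

\begin{lemma}\label{lem:F}
Let $F=\Sch_w(x_1,x_2,x_3,0,\dots,0)$ and $\{i,j,k\}=\{1,2,3\}$.
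\begin{enumerate}
\item[(a)] The terms of $F$ of highest degree in $x_i$ sum to $x_i^{K+m}h_N(x_j,x_k)^m$.
\item[(b)] The terms of $F$ not involving $x_k$ sum to $(x_ix_j)^Kh_m(x_i,x_j)$.
\item[(c)] The coefficient of $x_i^{K+m-1}x_j^Kx_k$ in $F$ is $m+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Move row $3$ of $D(w)$ up to row $1$. The nonzero minors for a column $\{1,q\}$ are $y_{11}y_{rq}$ with $2\le r\le q$. So the new diagram has character $x_1^{K+m}\prod_ah_N(x_2,\dots,x_{q_a})$. By Theorem \ref{thm:magyar}(b),
\[
F=\pi_2\pi_1\big(x_1^{K+m}h_N(x_2,x_3)^m\big).
\]
Expand $h_N(x_2,x_3)^m=\sum_lc_l\,s_{(K-l,l)}(x_2,x_3)$, so that $c_0=1$ and $c_1=m-1$. Since $s_{(K-l,l)}(x_2,x_3)=\pi_2(x_2^{K-l}x_3^l)$, the Demazure character formula gives
\[
F=\sum_lc_l\,s_{(K+m,\,K-l,\,l)}(x_1,x_2,x_3).
\]
In particular $F$ is symmetric, and (a) and (b) follow. The monomial in (c) has coefficient $2$ in the Schur polynomial with $l=0$, coefficient $1$ in the one with $l=1$, and coefficient $0$ in the others.
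\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Take $w=w_{m,N}$ with $m=6$ and $N=14000$. (We have not tried to minimize $N$.) Suppose that $P=\sum_tP_t$ is a sum of elementary polytopes with $\chi_P=\Sch_w$. Passing to the face that minimizes the total exponent of $x_4,\dots,x_n$, we may assume instead that $\chi_P=F$.

The weights of the vertices of each $P_t$ then differ only in the first three coordinates, and they have a constant sum. So each $P_t$ is one of the following:
\begin{itemize}
\item a point;
\item an \emph{$ij$-segment}, whose two vertex weights differ by $e_i-e_j$;
\item an \emph{up triangle}, whose vertex weights are a translate of $\{e_1,e_2,e_3\}$;
\item a \emph{down triangle}, whose vertex weights are a translate of $\{-e_1,-e_2,-e_3\}$.
\end{itemize}
For each ordering $(i,j,k)$ of $1,2,3$, let $v^t_{ij}$ be the vertex of $P_t$ that maximizes first the $i$th and then the $j$th coordinate of the weight. By Lemma \ref{lem:F}(a), the point $v_{ij}=\sum_tv_{ij}^t$ has weight $(K+m)e_i+Ke_j$.

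Each down triangle and each $jk$-segment has one edge leaving $v_{ij}^t$ whose edge vector $z_t$ has weight $e_k-e_j$. Let $E_{ij}$ be the set of these vectors. The set $E_{ik}$ comes from the same edges traversed backwards, so
\begin{equation}\label{eq:opp}
E_{ik}=-E_{ij}.
\end{equation}

\medskip\noindent\emph{Step 1: $E_{ij}$ consists of six linearly independent vectors.} The face of $P$ maximizing the $i$th coordinate of the weight is $v_{ij}+Z$, where $Z=\sum[0,z_t]$ and the sum is over the down triangles and $jk$-segments. Call the $k$th coordinate of the weight the \emph{height}. Each $z_t$ has height $1$. By Lemma \ref{lem:F}(a), the integer points of $Z$ have height generating function $(1+q+\dots+q^N)^6$. So $Z$ is a sum of $K=6N$ segments, and $|E_{ij}|\le6$.

Suppose that the $z_t$ span a space of dimension at most $5$. Then every half-open parallelepiped in \eqref{eq:zonotope} lies in $Z$, and its integer points have height at most $4$. There are only $\binom{10}{6}=210$ such points in $Z$. The number of sets $J$ is at most $\sum_{l\le5}\binom Kl\le\binom{K+5}5$. Therefore
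\[
(N+1)^6\le210\binom{6N+5}{5}\le\frac{210\cdot6^5}{120}\,(N+1)^5=13608\,(N+1)^5,
\]
which is false. So the span has dimension at least $6$, and the claim follows.

\medskip\noindent\emph{Step 2: $E_{ij}$ and $-E_{jk}$ nearly agree up to translation.} By Lemma \ref{lem:F}(b), the face of $P$ minimizing the $k$th coordinate of the weight is not a point. So some summand $P_t$ is an up triangle or an $ij$-segment. Let $\delta_{ij}$ be the vector of weight $e_j-e_i$ along its edge leaving $v_{ij}^t$. This summand does not contribute to $E_{ij}$, so $v_{ij}+\delta_{ij}+E_{ij}\subseteq P$.

The set $E_{ji}$ comes from the down triangles and the $ik$-segments, and for these summands $v_{ji}^t=v_{ij}^t$. So $v_{ij}+E_{ji}\subseteq P$ as well.

Both of these sets consist of six integer points of weight $(K+m-1)e_i+Ke_j+e_k$. By Lemma \ref{lem:F}(c), $P$ has only seven such points. Since $E_{ji}=-E_{jk}$ by \eqref{eq:opp}, the injective map $z\mapsto-z-\delta_{ij}$ sends all but at most one element of $E_{ij}$ into $E_{jk}$.

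\medskip\noindent\emph{Step 3: a contradiction.} Compose the three maps of Step 2 along $E_{12}\to E_{23}\to E_{31}\to E_{12}$. The composite has the form $z\mapsto\delta-z$, and it sends at least three elements of $E_{12}$ into $E_{12}$. But $E_{12}$ is linearly independent, so $\delta$ can be written in at most one way as an unordered sum of two of its elements. Hence at most two elements $z\in E_{12}$ satisfy $\delta-z\in E_{12}$.
\end{proof}

\subsection{A nonintegral vertex}

The same family shows that the path polytopes are in general only rational.

\begin{proposition}
For $w=w_{3,1}=129436587$, the polytope $\Q_{D(w)}$ is not a lattice polytope.
\end{proposition}
\begin{proof}
The diagram $D=D(w)$ has columns $\{3,4\}$, $\{3,6\}$, $\{3,8\}$ and three copies of $\{3\}$. So $\rho_3=\theta_D(\{3\})=6$. Consider the face of $\Q_D$ on which rows $4,\dots,9$ of $A$ vanish and row $3$ has sum $6$.

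The $3$-path that goes up column $3$ and then along row $1$ forces $a_{1c}=0$ for $c>3$. Since $\sum_{c>3}\rho_c=3$ and $\sum_{c>3}a_{3c}=6-a_{33}$, we get $\sum_{c>3}a_{2c}=a_{33}-3$. A $3$-path through the cells $(2,c)$, $c\ge3$, now gives $2a_{33}-3\le6$. So $a_{33}\le9/2$ on this face.

For $3<a<b$, the polynomial
\[
f_{ab}=y_{33}\det Y_{123,\,3ab}=\pm\big(\det Y_{13,\,3a}\det Y_{23,\,3b}-\det Y_{23,\,3a}\det Y_{13,\,3b}\big)
\]
has initial monomial $y_{33}y_{13}y_{2a}y_{3b}$. The product $y_{33}^6f_{46}f_{48}f_{68}$ lies in $M_{2D}$. By Proposition \ref{prop:lower}, half of its initial exponent lies in $\Q_D$. This point is on the face and has $a_{33}=9/2$. So the maximum of $a_{33}$ on the face is not an integer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AABE} S.~Armon, S.~Assaf, G.~Bowling, and H.~Ehrhard, Kohnert's rule for flagged Schur modules, \emph{J. Algebra} 617 (2023).

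\bibitem{BR} M.~Beck and S.~Robins, \emph{Computing the Continuous Discretely}, 2nd ed., Springer, 2015.

\bibitem{BFZ} A.~Berenstein, S.~Fomin, and A.~Zelevinsky, Parametrizations of canonical bases and totally positive matrices, \emph{Adv. Math.} 122 (1996).

\bibitem{FMS} A.~Fink, K.~M\'esz\'aros, and A.~St.~Dizier, Schubert polynomials as integer point transforms of generalized permutahedra, \emph{Adv. Math.} 332 (2018).

\bibitem{Fuj} N.~Fujita, Newton-Okounkov bodies for Bott-Samelson varieties and string polytopes for generalized Demazure modules, \emph{J. Algebra} 515 (2018).

\bibitem{Ful} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{Gre} C.~Greene, An extension of Schensted's theorem, \emph{Adv. Math.} 14 (1974).

\bibitem{GK} M.~Grossberg and Y.~Karshon, Bott towers, complete integrability, and the extended character of representations, \emph{Duke Math. J.} 76 (1994).

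\bibitem{HY} M.~Harada and J.~J.~Yang, Newton-Okounkov bodies of Bott-Samelson varieties and Grossberg-Karshon twisted cubes, \emph{Michigan Math. J.} 65 (2016).

\bibitem{Kam} J.~Kamnitzer, Mirkovi\'c-Vilonen cycles and polytopes, \emph{Ann. of Math.} 171 (2010).

\bibitem{Kir} V.~Kiritchenko, Newton-Okounkov polytopes of Bott-Samelson varieties as Minkowski sums, arXiv:1801.00334.

\bibitem{KST} V.~Kiritchenko, E.~Smirnov, and V.~Timorin, Schubert calculus and Gelfand-Zetlin polytopes, \emph{Russian Math. Surveys} 67 (2012).

\bibitem{KM} M.~Kogan and E.~Miller, Toric degeneration of Schubert varieties and Gelfand-Tsetlin polytopes, \emph{Adv. Math.} 193 (2005).

\bibitem{KP} W.~Kra\'skiewicz and P.~Pragacz, Schubert functors and Schubert polynomials, \emph{European J. Combin.} 25 (2004).

\bibitem{Las} A.~Lascoux, Double crystal graphs, in \emph{Studies in Memory of Issai Schur}, Birkh\"auser, 2003.

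\bibitem{LMS} R.~I.~Liu, K.~M\'esz\'aros, and A.~St.~Dizier, Schubert polynomials as projections of Minkowski sums of Gelfand-Tsetlin polytopes, arXiv:1903.05548.

\bibitem{Mag} P.~Magyar, Schubert polynomials and Bott-Samelson varieties, \emph{Comment. Math. Helv.} 73 (1998).

\bibitem{MTY} C.~Monical, N.~Tokcan, and A.~Yong, Newton polytopes in algebraic combinatorics, \emph{Selecta Math.} 25 (2019).

\bibitem{RS} V.~Reiner and M.~Shimozono, Percentage-avoiding, northwest shapes and peelable tableaux, \emph{J. Combin. Theory Ser. A} 82 (1998).

\bibitem{San} M.~Sanchez, Mirkovi\'c-Vilonen polytopes from combinatorics, arXiv:2311.16979.

\bibitem{Stu} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, American Mathematical Society, 1996.

\bibitem{Tay} B.~D.~Taylor, A straightening algorithm for row-convex tableaux, \emph{J. Algebra} 236 (2001).

\bibitem{Wat} M.~Watanabe, An approach toward Schubert positivities of polynomials using Kra\'skiewicz-Pragacz modules, \emph{European J. Combin.} 58 (2016).

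\end{thebibliography}

\end{document}
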